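\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\CO}{{\mathcal O}}

\begin{document}

\title{Density of rational curves on $K3$ surfaces via pairs of elliptic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K3$ surface, rational curve, elliptic curve, elliptic pencil}
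\subjclass{Primary 14J28; Secondary 14J27}

\begin{abstract}
We give a short proof, in every genus, of the theorem of Chen and Lewis that rational curves are dense in the strong topology on a Baire general polarized $K3$ surface. Each curve we use is a smoothing of two singular fibers, taken from two elliptic pencils whose classes add up to a multiple of the polarization. No degeneration of the surface is needed. The same construction gives their theorem on the density of elliptic curves in the first jet space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Density of rational curves}

This note gives a simple proof of the main theorem of Chen and Lewis \cite{C-L}. We work over $\C$, and density always refers to the strong (Euclidean) topology.

For $g\ge 2$, write $\K_g$ for the moduli space of pairs $(X,L)$ consisting of a $K3$ surface and a primitive ample class with $L^2=2g-2$, and $\CS_g\to\K_g$ for the universal surface. As in \cite{C-L}, $\CC_{g,n}$ denotes a closed subscheme of $\CS_g$ that cuts out on a general $(X,L)$ the union of the irreducible rational members of $|nL|$.

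\begin{thm}[{\cite[Theorem 1.1]{C-L}}]\label{THMRAT}
For every $g\ge 2$, the union $\bigcup_{n\ge 1}\CC_{g,n}$ is dense in $\CS_g$.
\end{thm}

Writing $\CC_{X,nL}$ for the fiber of $\CC_{g,n}$ over $(X,L)$, one has the following version for individual surfaces.

\begin{cor}[{\cite[Corollary 1.2]{C-L}}]\label{CORBAIRE}
For every $g\ge2$ and all $(X,L)$ outside a subset of $\K_g$ of the first Baire category, $\bigcup_{n\ge1}\CC_{X,nL}$ is dense in $X$.
\end{cor}

We keep the plan of \cite{C-L}: spread out a rational curve along the fibers of an elliptic $K3$ surface, complete each resulting curve to a member of some $|nL|$, and deform. What is new, as far as we know, is the choice of the surfaces and of the completing curves. By imposing congruences on the Picard lattice, we find a dense set of $(X,L)$ on which every elliptic pencil $|F|$ has only integral members and comes with a second elliptic pencil $|F^*|$ such that
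\[
F+F^*=nL .
\]
A singular member of $|F|$ is then completed by a singular member of $|F^*|$. On these surfaces the singular members of elliptic pencils are already dense, so no other rational curves have to be constructed.

\begin{rem}
The proof in \cite{C-L} uses elliptic surfaces of Picard rank two. It requires a non-torsion rational multisection, and an irreducible rational curve in $|nL-C|$ for each curve $C$ to be completed. These are obtained by degenerating to a union of two rational surfaces and deforming explicit chains of curves by the method of \cite{C}, with separate arguments for $g$ odd, $g\ge4$ even and $g=2$.

Both steps have since been generalized. Baltes \cite[Corollary 7.3]{B}, building on \cite{B-T} and \cite{C-L}, proved density on every projective elliptic $K3$ surface. Rational curves can be completed and deformed by the rigidifiers of Li and Liedtke \cite{L-L}, or by the regeneration theorem of Chen, Gounelas and Liedtke \cite[Theorem B]{CGL}. This offers another route to Theorem \ref{THMRAT}, but the existence problem is still inside it. Rigidifiers are supplied by \cite{C}, and regeneration rests on a strengthening of \cite{C} proved in the appendix of \cite{CGL}. We use none of these results. Our rational curves exist because an elliptic surface with Euler number $24$ must have a singular fiber.
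\end{rem}

\begin{rem}
Smoothing a union of two rational curves on a special $K3$ surface goes back to Bogomolov, Mumford, Mori and Mukai \cite{M-M}. Moving a rational multisection by the group law is the method of Bogomolov and Tschinkel \cite{B-T}. The density of the orbits of a fiberwise translation (Lemma \ref{LEMORBIT}) is known from work of Cantat \cite{Ca}; see also \cite[Proposition 3.1]{C-L} and \cite[Theorem 3.11]{A-V}. We prove the case we need. Beyond textbook material, for which we refer to \cite{H}, we quote only two standard dimension estimates, stated in \S\ref{SSDEFORM}.
\end{rem}

\subsection{Density of elliptic curves}

Take the closure, in the relative linear system $|nL|$ over $\K_g$, of the set of irreducible curves of geometric genus one on general $(X,L)$, and let $\E_{g,n}$ be the universal curve over it. Sending a smooth point of a curve to its tangent line gives a rational map $\varphi:\E_{g,n}\dashrightarrow\PP T_{\CS_g/\K_g}$. We write $\varphi(\E_{g,n})$ for the closure of its image. Replacing one of our two singular fibers by a smooth fiber, we also recover the second density theorem of Chen and Lewis.

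\begin{thm}[{\cite[Theorem 1.8]{C-L}}]\label{THMELL}
For every $g\ge2$, the union $\bigcup_{n\ge1}\varphi(\E_{g,n})$ is dense in $\PP T_{\CS_g/\K_g}$.
\end{thm}

The proofs occupy Sec.~\ref{SECPROOF}. We first reduce Theorem \ref{THMRAT} to three propositions and then prove these in turn. Sec.~\ref{SECQ} records what the method leaves open.

\section{Proofs of Theorems \ref{THMRAT} and \ref{THMELL}}\label{SECPROOF}

All the statements are local on $\K_g$. Near a given $(X,L)$ we therefore replace $\CS_g\to\K_g$ by the polarized Kuranishi family $\X\to B$. Here $B$ is a small ball of dimension $19$, the fibers are $(X_t,L)$, and $X_0=X$. We call $t\in B$ \emph{very general} if $\Pic(X_t)=\Z L$ and $t$ is general in the sense required by the definitions of $\CC_{g,n}$ and $\E_{g,n}$ for all $n$. Such points are dense in $B$.

\subsection{Elliptic $K3$ surfaces with paired pencils}

We call $(X,L)\in\K_g$ \emph{admissible} if
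\begin{itemize}
\item[(a)] $\Pic(X)$ has rank $3$ and contains a nonzero class of square $0$;
\item[(b)] $\Pic(X)$ contains no class of square $-2$;
\item[(c)] $L^2$ divides $L\cdot D$ for every $D\in\Pic(X)$.
\end{itemize}

\begin{prop}\label{PROPPERIOD}
Admissible pairs are dense in $\K_g$ for every $g\ge2$.
\end{prop}

Let $(X,L)$ be admissible. An \emph{elliptic class} is a primitive $F\in\Pic(X)$ with $F^2=0$ and $L\cdot F>0$. There is one by (a) and the Hodge index theorem.

By (b) and adjunction, $X$ has no irreducible curve of negative square, so every effective class is nef. An elliptic class $F$ is effective by Riemann--Roch, hence nef. Thus $|F|$ is a base point free pencil whose general member is a smooth curve of genus one \cite[Proposition 2.3.10]{H}.

Every member of $|F|$ is integral. Indeed, if $F=A+A'$ with $A$ and $A'$ effective and nonzero, then nefness gives $A^2=A\cdot F=0$. By the Hodge index theorem $A$ is proportional to $F$, which is impossible since $F$ is primitive and $0<L\cdot A<L\cdot F$.

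Since $X$ has nonzero Euler number, $|F|$ has a singular member. Being integral of arithmetic genus one, it is a rational curve. By a \emph{rational fiber} of $X$ we mean a singular member of $|F|$ for some elliptic class $F$.

By (c), the formula
\[
D^*=\frac{2\,L\cdot D}{L^2}\,L-D
\]
defines an isometric involution of the lattice $\Pic(X)$ that fixes $L$. So if $F$ is an elliptic class, then $F^*$ is one too, and
\begin{equation}\label{EPAIR}
F+F^*=nL,\qquad F\cdot F^*=n\,L\cdot F>0,\qquad\text{where } n=\frac{2\,L\cdot F}{L^2}.
\end{equation}

\begin{prop}\label{PROPDENSE}
If $(X,L)$ is admissible, the union of the rational fibers is dense in $X$.
\end{prop}

Let $R\in|F|$ be a rational fiber and let $C$ be any member of $|F^*|$, of geometric genus $h\in\{0,1\}$. By \eqref{EPAIR} these curves are distinct and they meet. Choose $p\in R\cap C$ and join the normalizations $R^\nu$ and $C^\nu$ in a single node lying over $p$. This gives a stable map of genus $h$,
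\begin{equation}\label{EMAP}
f:T=R^\nu\cup C^\nu\longrightarrow X,\qquad f_*T=R+C\in|nL| .
\end{equation}
We assume nothing about the singularities of $R\cup C$.

\begin{prop}\label{PROPDEFORM}
Let $t_k\to0$ be a sequence of very general points of $B$. Then $f$ is a limit of stable maps $f_k:T_k\to X_{t_k}$, defined for large $k$, each of which is the normalization of an integral curve of geometric genus $h$ in $|nL|$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{THMRAT}]
Let $(X,L)$ be admissible and let $R\in|F|$ be a rational fiber. Apply Proposition \ref{PROPDEFORM} with $C$ a singular member of $|F^*|$. The curves $f_k(T_k)$ lie in the closed set $\CC_{g,n}$ and converge to $R\cup C$, so $R\subset\CC_{g,n}$. By Proposition \ref{PROPDENSE}, the closure of $\bigcup_n\CC_{g,n}$ contains $X$. By Proposition \ref{PROPPERIOD}, it is all of $\CS_g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CORBAIRE}]
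Trivialize $\X\to B$ topologically as $B\times X$. Choose countably many closed balls $W_i\subset X$ such that every nonempty open set contains one of them. Let $B_i$ be the set of $t\in B$ such that $\{t\}\times W_i$ meets some $\CC_{g,n}$.

If $(X_s,L)$ is admissible, one of its rational fibers meets the interior of $W_i$. By Proposition \ref{PROPDEFORM}, a single $\CC_{g,n}$ then meets $\{t\}\times W_i$ for all very general $t$ near $s$, and hence for all $t$ near $s$ by compactness. So $B_i$ contains a dense open subset of $B$. The required density holds for all $t\in\bigcap_iB_i$.
\end{proof}

\subsection{Proof of Proposition \ref{PROPPERIOD}}

Let $(X,L)\in\K_g$ be arbitrary. We must find an admissible fiber over the arbitrarily small ball $B$. Put $d=g-1$ and $N=8d$.

The $K3$ lattice $\Lambda$ is the orthogonal sum of $E_8(-1)^{\oplus2}$ and three hyperbolic planes. Let $e_i,e_i'$ $(i=1,2,3)$ be isotropic bases of these planes with $e_i\cdot e_i'=1$. Primitive vectors of a given square form one orbit under the isometries of $\Lambda$, so we may choose a marking with $L=e_1+de_1'$. By the local Torelli theorem, the period map $t\mapsto\Pi_t$ identifies $B$ with an open subset of the Grassmannian of oriented positive $2$-planes in $L^\perp\subset\Lambda_\R$, and $\Pic(X_t)=\Lambda\cap\Pi_t^\perp$. See \cite[Chapters 6 and 14]{H} for these facts.

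The space $\Pi_0^\perp\subset\Lambda_\R$ has signature $(1,19)$, so it is spanned by isotropic vectors. As $e_2'\notin\Pi_0$, there is an isotropic $\alpha\in\Pi_0^\perp$ with $\alpha\cdot e_2'=1$. Choose $\beta\in\Pi_0^\perp$ such that $L,\alpha,\beta$ are linearly independent. For $k\ge1$, take
\[
w_k\in e_2+N\Lambda\quad\text{and}\quad v_k\in e_3+N\Lambda
\]
at bounded distance from $k\alpha$ and $k\beta$, respectively, and set
\[
u_k=(w_k\cdot e_2')\,w_k-\tfrac12\,w_k^2\,e_2'\ \in\Lambda .
\]
Since $\Lambda$ is even, $N$ divides $\frac12w_k^2$. Also $w_k\cdot e_2'\equiv1\pmod N$. Direct computation now gives
\[
u_k^2=0,\qquad u_k\in e_2+N\Lambda,\qquad u_k/k^2\to\alpha,\qquad v_k/k\to\beta .
\]

Let $V_k$ be the real span of $L,u_k,v_k$. The spaces $V_k^\perp$ converge to $\langle L,\alpha,\beta\rangle^\perp$, which contains $\Pi_0$. So for a fixed large $k$, the planes $\Pi_t$ $(t\in B)$ contained in $V_k^\perp$ form a nonempty open set of $2$-planes of $V_k^\perp$. A vector of $\Lambda\setminus V_k$ is orthogonal to only a nowhere dense set of them. By Baire's theorem there is $t\in B$ with
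\[
\Pic(X_t)=\Lambda\cap V_k .
\]
This lattice has rank $3$ and contains $u_k$, so (a) holds.

Its image in $\Lambda/N\Lambda$ has at most $N^3$ elements, and it contains the $N^3$ distinct classes $aL+be_2+ce_3$ with $a,b,c\in\Z/N\Z$. Hence every $D\in\Pic(X_t)$ reduces to one of these classes. As $e_2$ and $e_3$ are isotropic and orthogonal to each other and to $L$, we get
\[
L\cdot D\equiv 2da\quad\text{and}\quad D^2\equiv 2da^2\pmod{8d}.
\]
The first congruence gives (c). By the second, $D^2=-2$ would force $d=1$ and $a^2\equiv-1\pmod 4$, which is impossible. This gives (b).\qed

\subsection{Dynamics under translations}

Let $(X,L)$ be admissible, let $F$ be an elliptic class and let $\pi:X\to\PP^1$ be its fibration. Write $U\subset\PP^1$ for the set of regular values and $E_q=\pi^{-1}(q)$. Since $\Pic(X)$ has rank $3$, we can choose $D\in\Pic(X)$ with
\[
D\cdot F=0\quad\text{and}\quad D\notin\Q F .
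\]
For $q\in U$, put $\sigma(q)=D|_{E_q}\in\Pic^0(E_q)$.

\begin{lem}\label{LEMORBIT}
For a dense set of $q\in U$, the subgroup $\Z\sigma(q)$ is dense in $\Pic^0(E_q)$.
\end{lem}

\begin{proof}
We first check that monodromy fixes no nonzero class:
\begin{equation}\label{EINV}
H^1(E_q,\R)^{\pi_1(U)}=0 .
\end{equation}
Let $r\ge1$ be the number of singular fibers. They are all integral, so the sequence of the pair $(X,\pi^{-1}U)$ reads
\[
0=H^1(X,\R)\to H^1(\pi^{-1}U,\R)\to\R^r\to H^2(X,\R),
\]
where the last map has image $\R F$. Thus $b_1(\pi^{-1}U)=r-1=b_1(U)$. As $H^2(U,\R)=0$, the Leray sequence gives \eqref{EINV}.

Recall that $\Pic^0(E_q)=H^1(E_q,\CO)/H^1(E_q,\Z)$ and that $H^1(E_q,\R)\cong H^1(E_q,\CO)$. On the universal cover $\widetilde U$ of $U$, choose a flat basis $\delta_1,\delta_2$ of $H^1(E_q,\Z)$ and a lift
\[
\widetilde\sigma=x\,\delta_1+y\,\delta_2
\]
of $\sigma$, with $x,y$ real valued. Here $\widetilde\sigma,\delta_1,\delta_2$ are holomorphic sections of the line bundle with fibers $H^1(E_q,\CO)$, so $x$ and $y$ are real analytic. By Kronecker's theorem \cite[Chapter XXIII]{H-W}, $\Z\sigma(q)$ is dense exactly when $1,x,y$ are linearly independent over $\Q$ at a point above $q$.

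Suppose that density fails throughout a nonempty open subset of $U$. By Baire's theorem, a single relation $ax+by=c$, with $a,b$ coprime integers and $c\in\Q$, holds on an open subset of $\widetilde U$, and therefore on all of $\widetilde U$. After an integral change of basis it reads $y=c$. Then $x=(\widetilde\sigma-c\,\delta_2)/\delta_1$ is both holomorphic and real, so it is constant as well.

Thus $\widetilde\sigma$ is the flat continuation of one class $\xi\in H^1(E_q,\R)$. Since $\sigma$ is single valued on $U$, for every $\gamma\in\pi_1(U)$ we have
\[
(\gamma-1)\,\xi=\eta_\gamma\quad\text{for some }\eta_\gamma\in H^1(E_q,\Z).
\]
This is a system of linear equations for $\xi$ with integer coefficients. Its real solution is unique by \eqref{EINV}, so $\xi$ is rational. Hence $mD$ is trivial on all smooth fibers for some $m>0$, and is therefore linearly equivalent to a divisor supported on fibers. All fibers are integral, so $mD\in\Z F$. This contradicts the choice of $D$.
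\end{proof}

\begin{proof}[Proof of Proposition \ref{PROPDENSE}]
Translation by $\sigma(q)$ on $E_q$ defines a birational self-map $\tau$ of $X$. Like every birational self-map of a $K3$ surface, $\tau$ is an automorphism, so it takes rational fibers to rational fibers. Let $R^*$ be a singular member of $|F^*|$. By \eqref{EPAIR} it meets every $E_q$. So the union of the rational fibers $\tau^j(R^*)$, $j\in\Z$, contains a $\Z\sigma(q)$-orbit in $E_q$ for every $q\in U$. By Lemma \ref{LEMORBIT}, its closure contains $E_q$ for a dense set of $q$, and hence equals $X$.
\end{proof}

\subsection{Deformation of a pair of fibers}\label{SSDEFORM}

We use the following two standard estimates.
\begin{itemize}
\item[(D1)] On a complex projective $K3$ surface, integral curves of geometric genus $h$ move in families of dimension at most $h$ (see e.g.\ \cite[Proposition 2.9]{CGL}).
\item[(D2)] Every component of the space of stable maps of genus $h$ and class $nL$ to the fibers of $\X\to B$ has dimension at least $\dim B+h=19+h$ (see \cite[Proposition 2.1]{H-K} or \cite[Theorem 2.11]{CGL}).
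\end{itemize}
Theorem \ref{THMRAT} needs only $h=0$, where (D1) says that a $K3$ surface is not uniruled. Estimate (D2) is the usual Riemann--Roch bound $20+(h-1)$ over the unpolarized Kuranishi space, combined with the fact that a curve of class $nL$ can exist only over $B$.

\begin{proof}[Proof of Proposition \ref{PROPDEFORM}]
Let $M$ be a small neighborhood of $[f]$ in the space of stable maps of (D2). The divisor $f_*T$ is reduced, $f$ contracts no component, and $T$ has just one node. After shrinking $M$, every map in $M$ is therefore birational onto its image and is of one of two kinds:
\begin{itemize}
\item[(i)] its source is smooth, and it is the normalization of an integral curve of geometric genus $h$;
\item[(ii)] the node persists, and the two components of its source normalize two distinct integral curves, of geometric genera $0$ and $h$ and of classes $F$ and $F^*$.
\end{itemize}
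In either case the image determines the map up to finitely many choices. So the fiber $M_0$ of $M\to B$ over $0$ has dimension at most $h$, by (D1).

Choose $h$ holomorphic functions near $[f]\in M$ that have $[f]$ as an isolated common zero on $M_0$, and let $M'\subset M$ be their zero locus. The map of germs $(M',[f])\to(B,0)$ is finite, and its source has dimension at least $19$ by (D2). It is therefore surjective. So for large $k$ there are points $[f_k]\in M'$ over $t_k$ converging to $[f]$. Since $F\notin\Z L=\Pic(X_{t_k})$, they are of kind (i).
\end{proof}

This completes the proofs of Theorem \ref{THMRAT} and Corollary \ref{CORBAIRE}.

\subsection{Proof of Theorem \ref{THMELL}}

We use the observation of \cite{C-L} that smoothing a node produces all tangent directions in the limit.

Let $(X,L)$ be admissible and let $R\in|F|$ be a rational fiber. The fibration given by $|F^*|$ is nonconstant on $R$. So for all but finitely many $p\in R$, the curve $R$ is smooth at $p$, and the member $C\in|F^*|$ through $p$ is smooth and transverse to $R$ at $p$. Form the map \eqref{EMAP} with these $C$ and $p$, and take $f_k$ as in Proposition \ref{PROPDEFORM}, with $h=1$.

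Near the node, the universal curve over $M$ has the form
\[
\{(z,w,\mu): zw=\varepsilon(\mu)\}\subset\C^2\times M .
\]
In fiber coordinates on $\X\to B$ centered at $p$, the universal map is the restriction of a holomorphic map $\Phi(z,w,\mu)$ with values in $\C^2$. By transversality, the Jacobian matrix $J$ of $\Phi$ with respect to $(z,w)$ at $(0,0,[f])$ is invertible.

The numbers $\varepsilon_k=\varepsilon([f_k])$ are nonzero and tend to $0$. Given $\lambda\in\C^*$, choose $z_k$ with $\lambda z_k^2=\varepsilon_k$. The points $(z_k,\lambda z_k)\in T_k$ tend to the node, and $(1,-\lambda)$ is a tangent vector to $T_k$ at each of them. So the corresponding tangent lines of $f_k(T_k)$ converge to the line in $T_{X,p}$ spanned by $J(1,-\lambda)$. As $\lambda$ varies, these lines fill a dense subset of $\PP T_{X,p}$. Hence
\[
\PP T_{X,p}\subset\varphi(\E_{g,n}).
\]
By Proposition \ref{PROPDENSE}, the points $p$ obtained from all rational fibers $R$ are dense in $X$. So the closure of $\bigcup_n\varphi(\E_{g,n})$ contains $\PP T_X$ for every admissible $(X,L)$, and Proposition \ref{PROPPERIOD} finishes the proof.\qed

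\section{An open question}\label{SECQ}

The proof of Corollary \ref{CORBAIRE} gives no control on the size of the neighborhoods of the admissible points. Like the original argument, it therefore says nothing about a prescribed surface of Picard rank one. In particular it does not answer the following question, to which Chen and Lewis \cite{C-L} expect a positive answer.

\begin{q}
Are the rational curves dense in the strong topology on every complex projective $K3$ surface?
\end{q}

\end{document}
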